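\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\bbP}{\mathbb P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\seq}{{}^{\omega>}\omega}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{The consistency of $\ga>\gd$, in a few words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shelah's theorem that the almost disjointness number can exceed the dominating number. Whenever $\mu,\lambda$ are regular and $2^{\aleph_0}<\mu<\lambda=\lambda^{\aleph_0}$, a c.c.c.\ forcing yields $\gb=\gd=\mu$ and $\ga=2^{\aleph_0}=\lambda$. No large cardinal is used. Our conditions are ordered by inclusion, which reduces the theory of iteration along a template to one reduction lemma. Our coordinates are finite words, and a name that refutes the maximality of a small almost disjoint family is obtained by a substitution of letters.
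\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\medskip

\noindent\S1\quad On forcing with finite sets of promises
\begin{enumerate}
\item[] [We attach a c.c.c.\ forcing to a template. Every set of coordinates gives a complete subforcing, and each coordinate adds a real dominating the reals in its memory.]
\end{enumerate}
\smallskip

\noindent\S2\quad A template made of words
\begin{enumerate}
\item[] [We define one template and show that it contains limits of $\omega_1$-sequences of isomorphic countable subsets. No forcing occurs here.]
\end{enumerate}
\smallskip

\noindent\S3\quad On $\mathrm{Con}(\ga>\gd)$
\begin{enumerate}
\item[] [We compute $\gb$, $\gd$ and $\ga$ in the extension.]
\end{enumerate}

\section{Introduction}

Our aim is a simple proof of the following theorem of Shelah, \cite[Lemma 3.1]{Sh04} and \cite[Claim 3.1]{Sh21}.

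\begin{theorem}\label{main}
Let $\mu<\lambda$ be regular cardinals with $2^{\aleph_0}<\mu$ and $\lambda^{\aleph_0}=\lambda$. There is a c.c.c.\ forcing of size $\lambda$ which forces $\gb=\gd=\mu$ and $\ga=2^{\aleph_0}=\lambda$.
\end{theorem}

The versions with a measurable cardinal below $\mu$, \cite[1.6, 2.18(1)]{Sh21}, are special cases. Over a model of GCH the theorem gives $\gd=\aleph_2<\ga=\aleph_3$. By a recent preprint of Pelayo-G\'omez \cite{PG26}, these values are the least possible.

The plan is Shelah's. We add reals $d_x$ indexed by a linear order $L$ which is not well ordered. Each $x$ has an ideal $I_x$, its memory, and $d_x$ dominates the reals which depend only on a set of coordinates from $I_x$. There are $\mu$ points whose memories together contain every small subset of $L$. This gives $\gb=\gd=\mu$, so a MAD family has more members than the ground model has reals. Among that many names we find an $\omega_1$-sequence of copies of a single name, and $L$ has room for one more copy, their limit. Seen from any one member of the family, the limit looks like the late terms of the sequence. Hence it is almost disjoint from that member.

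Brendle gave this method an axiomatic form \cite{Br02,Br05}; see also his survey \cite{Br21} and the extensions by Mej\'ia \cite{Me15} and Fischer--Mej\'ia \cite{FM17}. These are the closest earlier treatments. The work in them, as in Shelah's, falls into two parts, and we shorten both.

\begin{enumerate}
\item[(A)] \emph{The forcing.} The order of a template iteration is defined through the forcing relations of its smaller parts. So the construction runs in one induction with a list of properties: eleven in \cite[2.6]{Sh21}, seven in the form stated in \cite[\S3]{FM17}. Here a condition consists of finitely many stems and finitely many ``promises'', and the order is inclusion. Restriction to an arbitrary set of coordinates, preservation of incompatibility and the c.c.c.\ become immediate. Only the existence of reductions (Claim \ref{red}) needs an argument.

\item[(B)] \emph{The template.} In \cite[\S3]{Sh21} it is built by transfinite recursion and then shown to be smooth and good. Brendle's version is explicit, but names are compared by way of innocuous extensions of templates (see \cite[\S\S3,4]{FM17}). Here the ideals are given by a single finiteness condition on words. The limit is given by a formula, which replaces certain letters by three letters each (Claim \ref{limit}).
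\end{enumerate}

Several ingredients besides the plan are borrowed. Templates, and the use of finite sequences from $\lambda^*+\lambda$ to leave room for limits, are Shelah's. Descending countable ordinals along such sequences secure well-foundedness already in \cite{Br02}. The strong notion of reduction in Definition \ref{defred} is a form of \cite[2.6(B)(f)]{Sh21} and of Brendle's correctness \cite{Br05}. A promise is in essence a name for a condition in the tree version of Hechler forcing.

No result from these papers is used. Beyond basic forcing and the $\Delta$-system lemma for finite sets, we need the ZFC inequalities $\gb\le\gd$ and $\gb\le\ga$ (see \cite{Bl10}) and the Erd\H{o}s--Rado theorem \cite{ER56}: if the pairs from a set of size $>2^{\aleph_0}$ are coloured with countably many colours, then there is an uncountable homogeneous set.

\begin{notation}
1) $\gb$ and $\gd$ are the least sizes of an unbounded and of a cofinal subset of $({}^\omega\omega,<^*)$, and $\ga$ is the least size of an infinite maximal almost disjoint (MAD) family of infinite subsets of $\omega$.

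\noindent 2) $p\le q$ means that $q$ extends $p$, that is, $q$ is stronger. A set of conditions is \emph{open} if it is closed under extension. $\bbP\lessdot\bbP'$ means that $\bbP$ is a complete subforcing of $\bbP'$.

\noindent 3) The letters $s,t$ range over $\seq$, and $t\cat k$ is $t$ followed by $k$. For a linear order $L$ we put $L_{<x}=\{y\in L:y<x\}$.
\end{notation}

\section{On forcing with finite sets of promises}

\begin{definition}\label{temp}
1) A \emph{template} is a linear order $L$ with a sequence $\langle I_x:x\in L\rangle$ such that:
\begin{enumerate}
\item[(a)] $I_x$ is a family of subsets of $L_{<x}$ which contains all the finite ones and is closed under subsets and finite unions;
\item[(b)] if $y<x$ then $I_y\subseteq I_x$;
\item[(c)] there is no sequence $\langle x_n:n<\omega\rangle$ with $\{x_m:m>n\}\in I_{x_n}$ for all $n$.
\end{enumerate}

\noindent 2) For $A,B\subseteq L$, write $B\lhd A$ if $B\subseteq A$ and $B\in I_x$ for some $x\in A$.

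\noindent 3) An \emph{embedding} of $A\subseteq L$ is a strictly increasing map $\pi:A\to L$ such that $B\in I_x\Leftrightarrow\pi[B]\in I_{\pi(x)}$ for all $x\in A$ and $B\subseteq A$.
\end{definition}

Fix a template. The relation $\lhd$ is well founded: if $x_n$ witnessed $A_{n+1}\lhd A_n$ for each $n$, then $\{x_m:m>n\}\subseteq A_{n+1}\in I_{x_n}$, contrary to (c).

\begin{definition}\label{forcing}
1) A \emph{pre-condition} is a function $p$ on a finite subset of $L$ with values $p(x)=(s^p_x,F^p_x)$, where $s^p_x\in\seq$ (the \emph{stem}) and $F^p_x$ is a finite set. We let $p\le q$ if $\dom(p)\subseteq\dom(q)$, and $s^p_x\subseteq s^q_x$ and $F^p_x\subseteq F^q_x$ for all $x\in\dom(p)$.

\noindent 2) Suppose that $B\subseteq L$ is countable and the set $\bbP_B$ of pre-conditions has been defined. Let $T=(B,\langle E_t:t\in\seq\rangle)$, where each $E_t$ is a countable subset of $\bbP_B$. A pre-condition \emph{allows $t$ for $T$} if it extends a member of $E_t$. We call $T$ a \emph{promise} with \emph{base} $B$ if for every $t$:
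\begin{enumerate}
\item[(i)] $E_{t\cat k}\subseteq E_{t\cat(k+1)}$ for all $k$;
\item[(ii)] every member of $\bbP_B$ which allows $t$ for $T$ has an extension in $\bbP_B$ which allows some $t\cat k$ for $T$.
\end{enumerate}
To allow $t$ for a set of promises is to allow $t$ for each of them.

\noindent 3) We define $\bbP_A$ for $A\subseteq L$ by $\lhd$-recursion. It consists of the pre-conditions $p$ with $\dom(p)\subseteq A$ such that for each $x\in\dom(p)$:
\begin{enumerate}
\item[(a)] every member of $F^p_x$ is a promise whose base is a subset of $A$ and belongs to $I_x$;
\item[(b)] $p$ allows $s^p_x$ for $F^p_x$.
\end{enumerate}
Let $\bbP=\bbP_L$. Its members are the \emph{conditions}.

\noindent 4) For $p\in\bbP$, the countable set $\supp(p)$ is the union of $\dom(p)$ and the bases of the promises in $\bigcup_xF^p_x$. For $A\subseteq L$, we get $p|A$ from $p$ by deleting the coordinates outside $A$ and the promises whose base is not a subset of $A$.
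\end{definition}

Whatever a pre-condition allows, its extensions allow too. Note also that $p|L_{<x}$ is just the part of the function $p$ below $x$.

\begin{claim}\label{basic}
Let $A\subseteq L$.

\noindent 1) $\bbP_A=\{p\in\bbP:\supp(p)\subseteq A\}$. For $p\in\bbP$ we have $p|A\in\bbP_A$, and $p|A$ extends every member of $\bbP_A$ which $p$ extends. Hence members of $\bbP_A$ which are compatible in $\bbP$ are compatible in $\bbP_A$.

\noindent 2) $\bbP_A$ is c.c.c.\ and $|\bbP_A|\le(|A|+2)^{\aleph_0}$.

\noindent 3) If $\pi$ is an embedding of $A$, then replacing each coordinate $x$ by $\pi(x)$, hereditarily, is an isomorphism from $\bbP_A$ onto $\bbP_{\pi[A]}$. We denote it by $\pi$ as well. The condition $\pi(p)$ depends only on $\pi{\restriction}\supp(p)$, and composition is respected.
\end{claim}

\begin{proof}
1) The first assertion restates Definition \ref{forcing}(3). If $r\in\bbP_A$ and $r\le p$, then nothing in $r$ is deleted in passing to $p|A$, so $r\le p|A$. In particular $p|A$ still allows its stems for the promises it retains, so $p|A\in\bbP_A$.

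2) By the $\Delta$-system lemma, among uncountably many conditions there are two with the same stems on their common domain. Their coordinatewise union is a condition extending both. The bound follows by $\lhd$-induction: there are at most $(|A|+2)^{\aleph_0}$ countable sets $B\lhd A$, and each is the base of at most $2^{\aleph_0}$ promises.

3) Use $\lhd$-induction. For countable $B\lhd A$, the isomorphism from $\bbP_B$ onto $\bbP_{\pi[B]}$ matches the promises with base $B$ with those with base $\pi[B]$. Inclusions are preserved, and so is the relation $B\in I_x$. The definition of $\bbP_A$ mentions nothing else.
\end{proof}

All the promises we need come from the next claim.

\begin{claim}\label{make}
Let $B\subseteq L$ be countable and let the sets $O_t$, for $t\in\seq$, be open in $\bbP_B$. Suppose that $O_{t\cat k}\subseteq O_{t\cat(k+1)}$ always holds, and that each member of $O_t$ has an extension in some $O_{t\cat k}$. Then for any $s$ and $p_0\in O_s$ there is a promise $(B,\langle E_t\rangle_t)$ with $p_0\in E_s$ and $E_t\subseteq O_t$ for all $t$.
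\end{claim}

\begin{proof}
Choose $D_t$ maximal among the antichains contained in $O_t$, with $p_0\in D_s$. Each $D_t$ is countable. Put $E_{\langle\rangle}=D_{\langle\rangle}$ and $E_{t\cat k}=\bigcup_{j\le k}D_{t\cat j}$. A member of $\bbP_B$ which allows $t$ lies in $O_t$. So it has an extension in some $O_{t\cat k}$, and that extension is compatible with a member of $D_{t\cat k}$.
\end{proof}

\begin{definition}\label{defred}
Let $C\subseteq B\subseteq L$ and $p\in\bbP_B$. A \emph{$(B,C)$-reduction} of $p$ is a condition $p^*\in\bbP_C$ such that $p^*\ge p|C$ and every condition $q\ge p^*$ with $\supp(q)\cap B\subseteq C$ is compatible with $p$.
\end{definition}

\begin{claim}\label{red}
For every $B\subseteq L$:
\begin{enumerate}
\item[(a)] if $C\subseteq B$, then each $p\in\bbP_B$ has a $(B,C)$-reduction, and hence $\bbP_C\lessdot\bbP_B$;
\item[(b)] if $F$ is a finite set of promises with bases contained in $B$, and $r\in\bbP_B$ allows $t$ for $F$, then some extension of $r$ in $\bbP_B$ allows some $t\cat k$ for $F$.
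\end{enumerate}
\end{claim}

\begin{proof}
First, (a) implies (b) for the same $B$. Let $T\in F$ have base $C$. A $(B,C)$-reduction of $r$ extends $r|C$, so it allows $t$ for $T$. Thus it has an extension in $\bbP_C$ allowing some $t\cat k$ for $T$, and this extension is compatible with $r$ in $\bbP_B$. Treat the members of $F$ in turn and take the largest $k$.

We prove (a) by $\lhd$-induction on $B$. The empty condition is its own reduction. For any other $p$ let
\[
x=\max\dom(p),\qquad p(x)=(s,F),\qquad B'=\supp(p)\setminus\{x\},\qquad C'=C\cap B'.
\]
By clauses (a) and (b) of Definition \ref{temp}, $B'\in I_x$. So $B'\lhd B$, and both parts of the claim hold for $B'$. The condition $p^-=p|B'$ is $p$ without the coordinate $x$, and it allows $s$ for $F$. Put
\begin{align*}
R_t&=\{r\in\bbP_{B'}: r\ge p^-\text{ and $r$ allows $t$ for $F$}\},\\
O_t&=\{v\in\bbP_{C'}: v\text{ is a $(B',C')$-reduction of some }r\in R_t\}.
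\end{align*}
\begin{enumerate}
\item[$(*)$] The sets $O_t$ satisfy the hypotheses of Claim \ref{make} for the base $C'$.
\end{enumerate}
[Why? Clearly they are open and $O_{t\cat k}$ increases with $k$. Let $v$ be a reduction of $r\in R_t$. Then $v$ and $r$ are compatible in $\bbP_{B'}$, so by (b) for $B'$ they have a common extension $r'$ in some $R_{t\cat k}$. Any reduction of $r'$ lies in $O_{t\cat k}$ and extends $r'|C'$, hence extends $v$.]

Let $p_0\in O_s$ be a $(B',C')$-reduction of $p^-$, and let $T$ be the promise with base $C'$ given by Claim \ref{make}. If $x\notin C$, let $p^*=p_0$. If $x\in C$, let $p^*$ be $p_0$ together with the value $(s,F^{p|C}_x\cup\{T\})$ at $x$. As $p_0\ge p^-|C'$, in both cases $p^*\ge p|C$. Since also $C'\in I_x$ and $p_0$ allows $s$ for $T$, we have $p^*\in\bbP_C$.

Now let $q\ge p^*$ be a condition with $\supp(q)\cap B\subseteq C$. If $x\in C$, put $(t,F')=q(x)$. Otherwise $x\notin\dom(q)$, and we put $(t,F')=(s,\emptyset)$. Then $q$ extends a member of $O_t$: in the first case because $T\in F'$, in the second because $q\ge p_0$. As $\supp(q)\cap B'\subseteq C'$, it follows that $q$ and some $r\in R_t$ have a common extension $q'$.

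Let $q''$ agree with $q'$ below $x$, agree with $q$ above $x$, and have the value $(t,F\cup F')$ at $x$. This pre-condition extends $p$, $q$, $r$ and $q'|L_{<x}$. It is a condition, since its stems are allowed below $x$ by $q'|L_{<x}$, above $x$ by $q$, and at $x$ by $r$ (for $F$) and $q$ (for $F'$). So $p$ and $q$ are compatible.
\end{proof}

\begin{claim}\label{dominate}
Let $x\in L$, and let $\dot d_x$ name the union of the stems at $x$ of the conditions in the generic filter. Then $\bbP$ forces $\dot d_x\in{}^\omega\omega$. If $B\in I_x$ is countable and $\dot f$ is a $\bbP_B$-name for a member of ${}^\omega\omega$, then $\bbP$ forces $\dot f<^*\dot d_x$.
\end{claim}

\begin{proof}
Let $p\in\bbP$. Adding the value $(\langle\rangle,\emptyset)$ if necessary, assume that $x\in\dom(p)$, say $p(x)=(s,F)$. By Claim \ref{red}(b), some $r\ge p|L_{<x}$ in $\bbP_{L_{<x}}$ allows some $s\cat k$ for $F$. Replace the part of $p$ below $x$ by $r$, and the stem $s$ by $s\cat k$. This is a condition extending $p$, so the first assertion follows by density.

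For the second, apply Claim \ref{make} to the sets
\[
O_t=\{r\in\bbP_B: r\Vdash_{\bbP_B}\dot f(n)<t(n)\text{ for all }n\in\dom(t)\setminus\dom(s)\}
\]
and the empty condition, which lies in $O_s$. Adding the resulting promise to $F$ gives a condition $p'\ge p$. Every condition $q\ge p'$ extends a member of $O_{s^q_x}$. As $\bbP_B\lessdot\bbP$, the condition $p'$ forces $\dot f(n)<\dot d_x(n)$ for all $n\notin\dom(s)$.
\end{proof}

\section{A template made of words}

From now on $\mu$ and $\lambda$ are as in Theorem \ref{main}.

\begin{definition}\label{words}
1) There are three \emph{kinds} of \emph{letters}: \emph{negative} letters $-\xi$ for $\xi<\lambda$, \emph{marks} $\zeta<\mu$, and \emph{positive} letters $+\xi$ for $\xi<\lambda$. They are distinct symbols, ordered in type $\lambda^*+\mu+\lambda$:
\[
\dots<-1<-0<0<1<\dots<+0<+1<\cdots.
\]
Negative and positive letters are called \emph{signed}. We write $o(c)$ for the ordinal underlying the letter $c$. A \emph{word} is a finite sequence of letters.

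\noindent 2) $L$ is the set of words such that:
\begin{enumerate}
\item[(a)] the first letter is a mark and the last letter is the mark $0$;
\item[(b)] the marks decrease strictly from left to right, and all but the first are countable.
\end{enumerate}
No member of $L$ is a proper initial segment of another. We order $L$ lexicographically.

\noindent 3) Let $y<x$ in $L$. Find the first place where they differ, and then the first mark of $y$ at or after that place. Let $y/x$ be the initial segment of $y$ which stops just before this mark. Put
\[
I_x=\{B\subseteq L_{<x}:\{y/x:y\in B\}\text{ is finite}\}.
\]
\end{definition}

For example, if $y=\langle5,-3,+7,2,+4,0\rangle$ and $x=\langle5,+1,0\rangle$, then $y/x=\langle5,-3,+7\rangle$. If $y(0)<x(0)$, then $y/x$ is empty.

\begin{claim}\label{istemp}
$L$ is a template of size $\lambda$. Every subset of $L$ of size $<\mu$ belongs to $I_{\langle\zeta,0\rangle}$ for some $\zeta$ with $0<\zeta<\mu$.
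\end{claim}

\begin{proof}
For the second assertion take $\zeta$ above the first letters of all the words in the set. The size of $L$ and clause (a) of Definition \ref{temp} are clear. If $z<y<x$, then $z$ differs from $x$ no later than it differs from $y$, so $z/x$ is an initial segment of $z/y$. This gives clause (b).

Suppose that $\langle x_n:n<\omega\rangle$ violates clause (c). In particular it is strictly decreasing. Call a word \emph{frequent} if it is an initial segment of infinitely many $x_n$.
\begin{enumerate}
\item[$(*)$] If infinitely many $x_n$ begin with the word $v$ followed by a mark, then $v\cat\zeta$ is frequent for some mark $\zeta$.
\end{enumerate}
[Why? These marks form a non-increasing sequence of ordinals.]

By $(*)$ for the empty word, some frequent word $u$ ends in a mark. Choose $u$ so that this mark is least, and pick $x_n$ extending $u$. Among the later $x_m$ which extend $u$, infinitely many have the same value $v=x_m/x_n$, and $v$ extends $u$. By $(*)$, some $v\cat\zeta$ is frequent. But marks decrease, so $\zeta$ is smaller than the last letter of $u$, a contradiction.
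\end{proof}

\begin{definition}
Let $W$ be a countable set of letters. We write $L(W)$ for the countable set of members of $L$ all of whose letters are in $W$. A \emph{renaming} of $W$ is a strictly increasing map $h$ from $W$ to letters which preserves kinds, fixes the countable marks and sends uncountable marks to uncountable marks.
\end{definition}

Applied letter by letter, a renaming $h$ is an order isomorphism from $L(W)$ onto $L(h[W])$ with $h(y)/h(x)=h(y/x)$. So it is an embedding of $L(W)$. We now show that a monotone sequence of renamings has a limit over any small set of letters.

\begin{claim}\label{limit}
Assume:
\begin{enumerate}
\item[(a)] $S$ is a set of fewer than $\lambda$ letters;
\item[(b)] $h_i$, for $i<\omega_1$, are renamings of the same countable set $W$;
\item[(c)] $\langle o(h_i(c)):i<\omega_1\rangle$ is non-decreasing for each $c\in W$.
\end{enumerate}
Then there is an embedding $e$ of $L(W)$ with the following property. For every countable $Z\subseteq S$ and all large enough $i<\omega_1$, some embedding $\sigma$ of $L(Z)\cup L(h_i[W])$ is the identity on $L(Z)$ and satisfies $\sigma\circ h_i=e$.
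\end{claim}

\begin{proof}
For $c\in W$ let $\bar c$ be the letter of the same kind with $o(\bar c)=\sup_i o(h_i(c))$. It exists because $\mu$ and $\lambda$ are regular and greater than $\aleph_1$. Say that $c$ \emph{moves} if this supremum is not attained. A moving mark is uncountable.

We may assume that $S$ contains $c$ and $\bar c$ for all $c\in W$. Choose $\nu<\lambda$ such that all of $S$ lies strictly between $-\nu$ and $+\nu$. To the moving marks $c$ assign countable marks $\hat c$, strictly increasing with $c$ and above all the countable marks in $W$. For signed $c$ let $\hat c=c$. Define
\[
e(c)=\begin{cases}
\langle\bar c\rangle&\text{if $c$ does not move,}\\
\langle\bar c,+\nu,\hat c\rangle&\text{if $c$ moves and is negative,}\\
\langle\bar c,-\nu,\hat c\rangle&\text{if $c$ moves and is not negative,}
\end{cases}
\]
and extend $e$ to words by concatenation. Countable marks are unchanged, and signed letters become strings of signed letters. An uncountable mark $c$ can only be the first letter of a member of $L(W)$, and if it moves then $\bar c\ge\omega_1>\hat c$, with $\hat c$ above the later marks. So $e$ maps $L(W)$ into $L$.

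Let $Z\subseteq S$ be countable. We may assume that it contains every $\bar c$. As $W$ and $Z$ are countable, all large enough $i$ satisfy:
\begin{enumerate}
\item[$(*)$] if $c$ does not move then $h_i(c)=\bar c$, and if $c$ moves then $\bar c$ is the only member of $Z$ in the closed interval with endpoints $h_i(c)$ and $\bar c$.
\end{enumerate}
Fix such an $i$. Call the letters in $h_i[W]\setminus Z$ \emph{new}; they are the $h_i(c)$ for moving $c$. Put $\sigma(b)=\langle b\rangle$ for $b\in Z$ and $\sigma(h_i(c))=e(c)$ for moving $c$, and extend $\sigma$ to words by concatenation. Then $\sigma$ is the identity on $L(Z)$, and $\sigma\circ h_i=e$. It suffices to show that $\sigma$ is an embedding of $A=L(Z)\cup L(h_i[W])$, for then $e$ is an embedding too.

Let $b^*$ be the first letter of $\sigma(b)$. It lies in $Z$ and has the same kind as $b$. By $(*)$ it is $b$ rounded to $Z$, downward if $b$ is negative and upward otherwise. So $b\mapsto b^*$ is non-decreasing. Take $y<x$ in $A$, and write
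\[
y=u\cat\langle a,\dots\rangle,\qquad x=u\cat\langle b,\dots\rangle,\qquad a<b.
\]
\begin{enumerate}
\item[$\boxtimes_1$] $\sigma(y)<\sigma(x)$. They first differ either inside the block $\sigma(a)$ which follows $\sigma(u)$ in $\sigma(y)$, or immediately after it. The latter happens only if $a$ is negative.
\end{enumerate}
[Why? This is clear if $a^*<b^*$. Otherwise $a^*=b^*$, so $a$ and $b$ have the same kind and at least one is new. Then $a^*$ is not the mark $0$, so both words continue after $\sigma(u)\cat a^*$.
\begin{itemize}
\item If both are new, then $\sigma(a)$ and $\sigma(b)$ agree in two letters, and their third letters are in the right order.
\item If only $a$ is new, then $a<b=a^*$, so $a$ is not negative. Now $\sigma(y)$ continues with $-\nu$, and $\sigma(x)$ with a letter from $Z$.
\item If only $b$ is new, then $b>a=b^*$, so both are negative. Now $\sigma(y)$ continues with a letter from $Z$, and $\sigma(x)$ with $+\nu$.]
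\end{itemize}
\begin{enumerate}
\item[$\boxtimes_2$] Either $\sigma(y)/\sigma(x)=\sigma(y/x)$, or else $y/x$ is empty and $\sigma(y)/\sigma(x)=\langle x(0)^*,-\nu\rangle$.
\end{enumerate}
[Why? The map $\sigma$ turns signed letters into strings of signed letters, and marks into strings beginning with a mark. So by $\boxtimes_1$ the first alternative holds if $a$ is signed, and also if $a$ is a mark and $a^*<b^*$. In the remaining case $a$ is a mark and $a<b\le b^*=a^*$. Then $a$ is new, hence uncountable, so $u=y/x$ is empty. The word $\sigma(y)$ begins with $x(0)^*$, then $-\nu$, then a mark, and it first differs from $\sigma(x)$ at its second or third letter.]

On words, $\sigma$ is finite-to-one, because it sends distinct letters to distinct non-empty strings. For fixed $x$, the second alternative in $\boxtimes_2$ accounts for just one value on each side. Hence, for $B\subseteq A\cap L_{<x}$, the set $\{y/x:y\in B\}$ is finite if and only if $\{\sigma(y)/\sigma(x):y\in B\}$ is finite. Together with $\boxtimes_1$, this says that $\sigma$ is an embedding.
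\end{proof}

\section{On $\mathrm{Con}(\ga>\gd)$}

Let $\bbP$ be the forcing of \S1 for the template of \S2. By Claim \ref{basic}(2) it is c.c.c., and it has size $\lambda$ since $|L|=\lambda=\lambda^{\aleph_0}$.

For subsets of $\omega$ we use only names $\{(\check n,p):n<\omega,\ p\in D_n\}$ with each $D_n$ countable, and similarly for members of ${}^\omega\omega$. By the c.c.c.\ nothing is lost. Supports are countable, so each such name is a $\bbP_{L(W)}$-name for some countable $W$. If $\pi$ is an embedding of $A$, then $\bbP_A$ and $\bbP_{\pi[A]}$ are isomorphic complete subforcings of $\bbP$, by Claims \ref{basic}(3) and \ref{red}(a). Therefore:
\begin{enumerate}
\item[$\circledast$] if $\dot a,\dot b$ are $\bbP_A$-names and $\bbP$ forces that $\dot a$ is infinite, or that $\dot a\cap\dot b$ is finite, then it forces the same about $\pi(\dot a)$, respectively $\pi(\dot a)\cap\pi(\dot b)$.
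\end{enumerate}

\begin{claim}\label{bd}
$\bbP$ forces $\gb=\gd=\mu$ and $2^{\aleph_0}=\lambda$.
\end{claim}

\begin{proof}
Fewer than $\mu$ names for members of ${}^\omega\omega$ involve fewer than $\mu$ coordinates. By Claims \ref{istemp} and \ref{dominate}, a single $\dot d_{\langle\zeta,0\rangle}$ is forced to dominate all of them. This gives both $\gb\ge\mu$ and $\gd\le\mu$.

There are at most $\lambda^{\aleph_0}=\lambda$ names for reals. If $y<x$, then $\{y\}\in I_x$ and $\dot d_y$ is added by $\bbP_{\{y\}}$, so $\dot d_y<^*\dot d_x$ is forced. Thus there are $\lambda$ distinct reals.
\end{proof}

\begin{claim}\label{nomad}
Let $\theta$ be a cardinal with $2^{\aleph_0}<\theta<\lambda$ in the ground model. Suppose that $\dot a_\alpha$, for $\alpha<\theta$, are forced to be pairwise almost disjoint infinite subsets of $\omega$. Then some $\dot a$ is forced to be an infinite subset of $\omega$ almost disjoint from all of them.
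\end{claim}

\begin{proof}
Choose countable sets $W_\alpha$ such that $\dot a_\alpha$ is a $\bbP_{L(W_\alpha)}$-name. Call $\alpha$ and $\beta$ equivalent if some renaming of $W_\alpha$ onto $W_\beta$ carries $\dot a_\alpha$ to $\dot a_\beta$.
\begin{enumerate}
\item[$(*)_1$] There are at most $2^{\aleph_0}$ equivalence classes.
\end{enumerate}
[Why? Up to renaming, a countable $W$ is determined by its set of countable marks and by the order types of its negative letters, its uncountable marks and its positive letters. This leaves $2^{\aleph_0}$ possibilities. For each $W$ there are at most $2^{\aleph_0}$ names, by Claim \ref{basic}(2).]

So some class $X$ has size $>2^{\aleph_0}$. Fix $\gamma\in X$ and put $W=W_\gamma$. For $\alpha\in X$ let $g_\alpha$ be a renaming of $W$ onto $W_\alpha$ with $g_\alpha(\dot a_\gamma)=\dot a_\alpha$.
\begin{enumerate}
\item[$(*)_2$] There is a strictly increasing sequence $\langle\alpha_i:i<\omega_1\rangle$ in $X$ such that $o(g_{\alpha_i}(c))$ is non-decreasing in $i$ for each $c\in W$.
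\end{enumerate}
[Why? Colour a pair $\alpha<\beta$ from $X$ by a letter $c\in W$ with $o(g_\alpha(c))>o(g_\beta(c))$ if there is one, and by an extra colour otherwise. The Erd\H{o}s--Rado theorem gives an uncountable homogeneous set. It has the extra colour, as there is no infinite descending sequence of ordinals.]

Apply Claim \ref{limit} to $h_i=g_{\alpha_i}$ and $S=\bigcup_{\beta<\theta}W_\beta$, and put
\[
\dot a=e(\dot a_\gamma).
\]
By $\circledast$, $\dot a$ is forced to be infinite. Given $\beta<\theta$, let $Z=W_\beta$, and take $i$ so large that $\alpha_i\ne\beta$ and the embedding $\sigma$ of Claim \ref{limit} exists. Then
\[
\sigma(\dot a_\beta)=\dot a_\beta\qquad\text{and}\qquad\sigma(\dot a_{\alpha_i})=\sigma(h_i(\dot a_\gamma))=\dot a.
\]
Since $\dot a_{\alpha_i}\cap\dot a_\beta$ is forced to be finite, so is $\dot a\cap\dot a_\beta$, by $\circledast$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
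By Claim \ref{bd}, only $\ga\ge\lambda$ remains. Suppose that some condition $p$ forces $\ga=\theta<\lambda$. As $\gb\le\ga$, we have $\theta\ge\mu$, so $\theta$ exceeds the continuum of the ground model. Every extension by $\bbP$ satisfies $2^{\aleph_0}=\lambda$ and so contains an almost disjoint family of size $\theta$. By the maximal principle there are names $\dot a_\alpha$, for $\alpha<\theta$, which every condition forces to be infinite and pairwise almost disjoint, and which $p$ forces to form a MAD family. This contradicts Claim \ref{nomad}.
\end{proof}

\begin{discussion}
1) Almost disjointness enters Claim \ref{nomad} only through $\circledast$, which holds equally for any Borel relation coded in the ground model.

\noindent 2) We have not treated the supplements to the main theorem in \cite{Sh21}: singular $\lambda$, the separation of $\gb$ from $\gd$, and the results on $\mathfrak s$ and $\mathfrak u$ from a measurable cardinal.
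\end{discussion}

\end{document}
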